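\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}
\newtheorem{re}{Remark}

\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\e{\varepsilon}
\DeclareMathOperator{\Ave}{Ave}
\def\pf{\noindent{\bf Proof: \ }}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1: \ }}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt}
\def\endpf{\qed\medskip}

\title{Which Matrix Spaces Embed into $L_1$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an infinite 1-unconditional basis and $X$ an infinite dimensional Banach space. We show that $E(X)$ embeds into $L_1$ if and only if, for some $1\le r\le2$, $E$ embeds into $L_1(\ell_r)$ as a lattice and $X$ embeds into $L_r$. These conditions cannot be relaxed to $r$-concavity and $r$-convexity: for $1<r<2$, $L_1$ contains an $r$-concave symmetric sequence $E$ and an $r$-convex symmetric sequence $F$ such that neither $E(\ell_r)$ nor $\ell_r(F)$ embeds into $L_1$. This answers a question of Schechtman. We also determine the best constant in his embedding theorem up to a logarithmic factor.
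\end{abstract}

\section{Introduction}

All Banach spaces here are real and separable, and $L_r=L_r[0,1]$. For a 1-unconditional basis $E=\{e_i\}$ and a Banach space $X$, let $E(X)$ be the completion of the finitely supported sequences $(x_i)\subset X$ under the norm $\big\|\sum_i\|x_i\|e_i\big\|$. When $X$ is spanned by a 1-unconditional basis $F$, this is the matrix space $E(F)$. We call $E$ $r$-concave with constant $K$ if
\[
\Big(\sum_k\|x_k\|^r\Big)^{1/r}\le K\Big\|\Big(\sum_k|x_k|^r\Big)^{1/r}\Big\|
\]
for all finite families in its span, the operations being coordinatewise. We call it $r$-convex if the same holds with the two expressions interchanged. A space has type $p$ with constant $K$ if $\E\|\sum\e_kx_k\|\le K(\sum\|x_k\|^p)^{1/p}$, the $\e_k$ being independent random signs. By Khintchine's inequality, a 1-unconditional sequence in $L_1$ which is $p$-convex with constant $K$, $p\le2$, spans a space of type $p$ with constant $\sqrt2K$.

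Kwapie\'n and Sch\"utt \cite{ks} showed that $\ell_r(\ell_p)$ does not embed into $L_1$ when $p<r$. (See also \cite{rs}, and \cite{ns,eg} for nonlinear versions and for other target spaces.) In the positive direction, Prochno and Sch\"utt \cite{ps} embedded $\ell_M(\ell_N)$ into $L_1$ for suitably separated Orlicz functions; a variant appears in \cite{app}. The most general result is due to Schechtman \cite{sc}: for 1-unconditional sequences $E,F$ in $L_1$, it suffices that $E$ be $r$-concave and $F$ be $p$-convex with $1\le r<p\le2$. He asked whether $r=p$ can be allowed.

Theorem \ref{thm:main} below replaces this sufficient condition by a necessary and sufficient one, and allows an arbitrary space in place of $F$. Theorem \ref{thm:ex} answers the question negatively for every $1<r<2$, even for symmetric bases and even if either one of the two bases is that of $\ell_r$. Theorem \ref{thm:const} shows that the best constant in Schechtman's theorem grows like $(p-r)^{-1/r+o(1)}$ as $p\downarrow r$. For $p=r$ and $E$ of length $N$ it grows like $(\log N)^{1/r+o(1)}$.

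We shall use the following known results.
\begin{itemize}
\item[(A)] (Maurey and Pisier \cite{mp}.) If $X$ is infinite dimensional and $p$ is the supremum of its types, then $X$ contains $(1+\e)$-isomorphic copies of $\ell_p^n$ for all $n$ and $\e>0$.
\item[(B)] (Rosenthal \cite{ro}, Maurey \cite{ma}.) A subspace of $L_1$ of type $p$ embeds into $L_r$ for all $1\le r<p$.
\item[(C)] (Krivine \cite{kr}; see also \cite{sp}.) If $E$ is infinite and $q=\inf\{t: E\mbox{ is $t$-concave}\}$ is finite, then for every $n$ the span of $E$ contains $n$ disjointly supported vectors 2-equivalent to the unit vector basis of $\ell_q^n$.
\item[(D)] (Kalton \cite{ka}.) If $1\le p<2$ and $\ell_p(X)$ embeds into $L_0$, in particular if it embeds into $L_1$, then $X$ embeds into $L_p$.
\end{itemize}

\section{The main result}

Let $c_r(X)$ be the infimum of $\|U\|\|U^{-1}\|$ over all linear embeddings $U$ of $X$ into $L_r$. Let $d_r(E)$ be the infimum of those $D$ for which there are $g_i\in L_1$ with
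\begin{equation}\label{eq:d}
\Big\|\sum a_ie_i\Big\|\le\int\Big(\sum|a_ig_i|^r\Big)^{1/r}\le D\Big\|\sum a_ie_i\Big\|
\end{equation}
for all finitely supported $(a_i)$. Thus $d_r(E)<\infty$ means that $E$ is equivalent to a disjoint sequence in the lattice $L_1(\ell_r)$. By Minkowski's inequality this implies that $E$ is $r$-concave.

Both quantities are local, by the usual ultraproduct argument: $c_r(X)$ is the supremum of its values on finite dimensional subspaces, and $d_r(E)$ is the supremum of its values on finite sections. Note also that if $E$ has length $n$, then
\begin{equation}\label{eq:holder}
d_r(E)\le n^{1/r-1/p}d_p(E)\qquad(r\le p).
\end{equation}

\begin{thm}\label{thm:main}
Let $E$ be an infinite 1-unconditional basis and let $X$ be an infinite dimensional Banach space. Then $E(X)$ embeds into $L_1$ if and only if there is an $r\in[1,2]$ such that $d_r(E)<\infty$ and $X$ embeds into $L_r$.
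\end{thm}

The main step is a counterpart of (D) in which $\ell_r$ is the inner space.

\begin{pr}\label{pr:exact}
For every finite or infinite 1-unconditional basis $E$, every $X$ and every $1\le r\le2$,
\[
c_1(E(X))\le d_r(E)\,c_r(X)\qquad\mbox{and}\qquad c_1(E(\ell_r))=d_r(E).
\]
\end{pr}

\pf
The inequality is clear for $r=1$. For $r>1$, let $x\mapsto\theta_i(x)$ be independent copies of the standard isometry of $L_r$ onto a space of symmetric $r$-stable variables in $L_1$. Then
\[
\Big\|\sum g_i\otimes\theta_i(x_i)\Big\|_1=\int\Big(\sum|g_i|^r\|x_i\|_r^r\Big)^{1/r},
\]
and the inequality follows.

It remains to show that $d_r(E)\le c_1(E(\ell_r))$. We may assume that $E$ has finite length $n$. Suppose first that $r>1$. Let $U:E(\ell_r)\to L_1$ satisfy $\|A\|\le\|UA\|\le D\|A\|$, and let $u_{ij}$ be the images of the matrix units. Let $\theta_{ij}$ be independent symmetric $r$-stable variables with $\E|\theta_{ij}|=1$, and put $R_{i,m}=(\sum_{j\le m}|\theta_{ij}|^r)^{1/r}$. Applying $U$ to the matrix $(a_i\theta_{ij})_{i\le n,j\le m}$ and taking expectations gives
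\begin{equation}\label{eq:R}
\E\Big\|\sum_ia_iR_{i,m}e_i\Big\|\le\int\Big(\sum_i|a_i|^r\sum_{j\le m}|u_{ij}|^r\Big)^{1/r}
\le D\,\E\Big\|\sum_ia_iR_{i,m}e_i\Big\|.
\end{equation}

We claim that $R_{i,m}/\rho_m\to1$ in $L_1$ for suitable numbers $\rho_m$. For $r=2$ this is the law of large numbers. For $r<2$ put
\[
S=\sum_{j\le m}|\theta_{ij}|^r1_{\{|\theta_{ij}|^r\le m\}},\qquad\rho_m=(\E S)^{1/r}.
\]
Since $P(|\theta_{ij}|^r>t)$ is of order $1/t$ for $t\ge1$, the number $\rho_m$ is of order $(m\log m)^{1/r}$ and ${\rm Var}\,S=O(m^2)$. Hence
\[
\E|R_{i,m}-\rho_m|\le m\,\E|\theta_{11}|1_{\{|\theta_{11}|^r>m\}}+\E|S-\E S|^{1/r}=O(m^{1/r}),
\]
which proves the claim. Now divide (\ref{eq:R}) by $\rho_m$. The resulting expectation differs from $\|\sum a_ie_i\|$ by at most $n\|\sum a_ie_i\|\,\E|R_{1,m}/\rho_m-1|$. Letting $m\to\infty$ we get $d_r(E)\le D$.

Finally, $\ell_p$ is finitely representable in $\ell_1$ for $1<p\le2$. So (\ref{eq:holder}) and the case just proved give $d_1(E)\le n^{1-1/p}c_1(E(\ell_1))$, and we let $p\downarrow1$.
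\endpf

We also need (D) for $p=2$. This follows from the inequality of Kwapie\'n and Sch\"utt \cite{ks}, and we include the short argument. Here and later we use, for $y\ge0$ and $0<\alpha<1$,
\begin{equation}\label{eq:lap}
\tfrac12\min\{1,y\}\le1-e^{-y}\le\min\{1,y\},\qquad
y^\alpha=C_\alpha\int_0^\infty(1-e^{-ty})\frac{dt}{t^{1+\alpha}}.
\end{equation}

\begin{lm}\label{lm:two}
If $\ell_2(X)$ embeds into $L_1$, then $X$ embeds into $L_2$.
\end{lm}

\pf
Let $y_{ik}\ge0$ for $i\le n$, $k\le m$, and let $I_1,\dots,I_m$ be independent and uniform in $\{1,\dots,n\}$. With $\rho=\sum_k\Ave_i(1-e^{-y_{ik}})$ we have
\[
\E\big(1-e^{-\sum_ky_{I_1k}}\big)\le\min\{1,\rho\}\le2(1-e^{-\rho})\le2\,\E\big(1-e^{-\sum_ky_{I_kk}}\big).
\]
By (\ref{eq:lap}), $\E(\sum_ky_{I_1k})^{1/2}\le2\,\E(\sum_ky_{I_kk})^{1/2}$.

Let $U:\ell_2(X)\to L_1$ satisfy $\|z\|\le\|Uz\|\le D\|z\|$, and let $U_i$ be its restriction to the $i$-th copy of $X$. Given $x_1,\dots,x_m\in X$, take $y_{ik}=|U_ix_k|^2$ pointwise, integrate, and use Khintchine's inequality. This gives
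\[
\E\Big\|\sum\e_kx_k\Big\|\le2\sqrt2\;\E\Big\|\sum\e_kU_{I_k}x_k\Big\|.
\]
As $n\to\infty$, the $I_k$ are distinct with probability tending to one. Thus $X$ has type 2 with constant $2\sqrt2D$. It also has cotype 2, since it embeds into $L_1$. By Kwapie\'n's theorem \cite{kw} it is isomorphic to a Hilbert space.
\endpf

\pfof{Theorem \ref{thm:main}}
Sufficiency is contained in Proposition \ref{pr:exact}. For necessity we first record what the tensor product argument of \cite{sc} gives:
\begin{equation}\label{eq:gap}
\mbox{if $E$ embeds into $L_1$ and is $t$-concave, $t<r\le2$, then $d_r(E)<\infty$.}
\end{equation}
Indeed, let $g_i\in L_1$ be the images of the $e_i$, and let $\theta_i$ be independent symmetric $r$-stable variables with $\E|\theta_i|=1$. Then $\int(\sum|a_ig_i|^r)^{1/r}=\E\|\sum a_i\theta_ig_i\|_1$ is equivalent to $\E\|\sum a_i|\theta_i|e_i\|$. The latter lies between $\|\sum a_ie_i\|$ and $K\|\theta_1\|_t\|\sum a_ie_i\|$, where $K$ is the $t$-concavity constant.

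Now assume that $E(X)$ embeds into $L_1$. Then so do $E$ and $X$. Let $p\in[1,2]$ and $q$ be as in (A) and (C). By (A) and locality, $E(\ell_p)$ embeds into $L_1$, so $d_p(E)<\infty$ by Proposition \ref{pr:exact}. In particular $q\le p$.

If $q<p$, then any $r\in(q,p)$ will do, by (\ref{eq:gap}) and (B). If $q=p$, then by (C) the space $E(X)$ contains 2-isomorphic copies of $\ell_p^n(X)$ for all $n$. Hence $\ell_p(X)$ embeds into $L_1$. By (D) or Lemma \ref{lm:two}, $X$ embeds into $L_p$, and we take $r=p$.
\endpf

\section{The case $r=p$}

From now on $1<r<2$ is fixed. The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $r$.

\begin{thm}\label{thm:ex}
There are 1-symmetric basic sequences $E$ and $F$ in $L_1$ with the following properties.
\begin{itemize}
\item[(a)] $E$ is $r$-concave, but $E(\ell_r)$ does not embed into $L_1$.
\item[(b)] $F$ is $r$-convex, but its span does not embed into $L_r$, and $\ell_r(F)$ does not embed into $L_1$.
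\end{itemize}
\end{thm}

We construct two lattices $Z_-$ and $Z_+$ which embed into $L_1$, find finite counterexamples inside them, and then symmetrize. The embeddings come from negative definite functions, as in the work of Bretagnolle and Dacunha-Castelle \cite{bd} on Orlicz spaces, except that here two exponentials are nested.

Put $s=2/r\in(1,2)$. The two cases correspond to the following data:
\[
\begin{array}{llll}
Z_-:&\gamma=-1,&\delta=\frac12-\frac1{2r},&\varphi(t)=\min\{1,t\};\\[6pt]
Z_+:&\gamma=2,&\delta=\frac1{2r}-\frac14,&\varphi(t)=\left\{\begin{array}{ll}t^s,&t\le1,\\1+s(t-1),&t\ge1.\end{array}\right.
\end{array}
\]
In both cases $\delta>0$. In the second, $\varphi$ is convex and $\varphi(t)\approx\min\{t,t^s\}$. Let $w_k=2^{\gamma k}$. For step functions $h$ and $\beta\ge0$ of bounded support on $[0,\infty)$, define
\begin{eqnarray*}
\psi(h)&=&\sum_{k\in\mathbb Z}w_k\Big[1-\exp\Big(-\frac{2^k}{w_k}\int\big(1-e^{-h^2/2^{ks}}\big)\Big)\Big],\\
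\Lambda(\beta)&=&\inf_{v>0}\Big\{v^\gamma+\int v\,\varphi(\beta/v)\Big\}.
\end{eqnarray*}

\begin{lm}\label{lm:mod}
$\psi(h)\approx\Lambda(|h|^r)\lesssim\int|h|^r$.
\end{lm}

\pf
We may assume $h\ne0$. Put $\beta=|h|^r$ and $\sigma_k=2^k\int\min\{1,(\beta/2^k)^s\}$. By (\ref{eq:lap}),
\[
\psi(h)\approx\Sigma:=\sum_k\min\{w_k,\sigma_k\}.
\]
Since $s>1$, we have $0<\Sigma\le\sum_k\sigma_k\approx\int\beta$. Let
\[
B_l=w_l+\sum_{k:\,w_k\ge w_l}\sigma_k.
\]
The $w_k$ smaller than $w_l$ add up to at most $w_l$, so $\Sigma\le B_l$ for all $l$. On the other hand, choose $l$ with $\Sigma<w_l\le4\Sigma$. If $w_k\ge w_l$, then $\min\{w_k,\sigma_k\}\le\Sigma<w_k$, so this minimum is $\sigma_k$. Hence $B_l\le5\Sigma$, and $\Sigma\approx\inf_lB_l$.

Let $v=2^l$ and $t\ge0$. Summing geometric series gives
\begin{eqnarray*}
\sum_{k\le l}2^k\min\{1,(t/2^k)^s\}&\approx&\min\{t,v\},\\
\sum_{k\ge l}2^k\min\{1,(t/2^k)^s\}&\approx&\min\{t,t^sv^{1-s}\}.
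\end{eqnarray*}
So in both cases $B_l\approx v^\gamma+\int v\varphi(\beta/v)$. Restricting $v$ to powers of 2 changes the infimum defining $\Lambda$ by at most a constant factor.
\endpf

As a vector lattice, $Z_\pm$ consists of the finitely supported sequences $f=(f_i)_{i\ge1}$ of such step functions. We call $f_i$ the $i$-th row of $f$. Put
\[
\Psi(f)=\sum_i\psi(f_i),\qquad\|f\|=\int_0^\infty\big(1-e^{-\Psi(f/t)}\big)\,dt.
\]
This is finite by Lemma \ref{lm:mod}, positive for $f\ne0$, and monotone in $|f|$. It is unchanged if we permute the rows, or replace a row by one whose absolute value has the same distribution.

\begin{lm}\label{lm:Z}
Both $Z_-$ and $Z_+$ are normed lattices, linearly isometric to subspaces of an $L_1$ space. $Z_-$ is $r$-concave and $Z_+$ is $r$-convex. If $f$ has $a$ nonzero rows, each the indicator of a set of measure $b$, then
\begin{equation}\label{eq:block}
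\|f\|_{Z_-}\approx(ab)^{1/r}\min\{1,a^2b\}^\delta,\qquad
\|f\|_{Z_+}\approx(ab)^{1/r}\min\Big\{1,\frac1{ab^2}\Big\}^\delta.
\end{equation}
\end{lm}

\pf
The square of a linear functional is negative definite. The class of nonnegative negative definite functions vanishing at 0 is closed under sums and integrals. By Schoenberg's theorem, for $\chi$ in this class $e^{-\chi}$ is positive definite, so $1-e^{-\chi}$ is again in the class. Thus $e^{-\Psi}$ is positive definite. By Lemma \ref{lm:mod} it is continuous at 0 on each finite dimensional subspace. The theorems of Bochner and Kolmogorov give a linear map $f\mapsto\xi_f$ into random variables with $\E\cos\xi_f=e^{-\Psi(f)}$. Since $\frac\pi2|x|=\int_0^\infty(1-\cos(x/t))\,dt$, we get $\|f\|=\frac\pi2\E|\xi_f|$. This proves the first assertion.

By Lemma \ref{lm:mod}, $\|f\|\approx J(|f|^r)$, where
\[
J(\beta)=\int_0^\infty\min\Big\{1,\sum_i\Lambda(\beta_i/t^r)\Big\}\,dt.
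\]
Note that $J$ is positively homogeneous of degree $1/r$.

For $Z_-$, the function $\Lambda$ is an infimum of concave functions, so $J$ is concave on the positive cone. If $J(\beta)^r=A>0$ and $J(\beta')^r=B>0$, then
\[
J\Big(\frac{\beta+\beta'}{A+B}\Big)\ge\frac A{A+B}J(\beta/A)+\frac B{A+B}J(\beta'/B)=1.
\]
Thus $J^r$ is superadditive, and $Z_-$ is $r$-concave. Also $\Lambda(c1_{[0,b)})=\min\{bc,2\sqrt b\}$. So for $f$ as in the statement and $\kappa=\min\{1,2a\sqrt b\}$,
\[
\|f\|\approx\int_0^\infty\min\{\kappa,abt^{-r}\}\,dt\approx\kappa^{1-1/r}(ab)^{1/r}.
\]

For $Z_+$, the expression $v^2+\int v\varphi(\beta/v)$ is jointly convex in $(v,\beta)$. Hence $\Lambda$ is convex, and $\Lambda(0)=0$. The gauge
\[
\Gamma(\beta)=\inf\Big\{u>0:\sum_i\Lambda(\beta_i/u)\le1\Big\}
\]
is therefore subadditive. The integrand defining $J$ equals 1 for $t^r<\Gamma(\beta)$ and is at most $\Gamma(\beta)/t^r$ for $t^r>\Gamma(\beta)$. So $J^r\approx\Gamma$, and $Z_+$ is $r$-convex. Finally,
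\[
\Lambda(c1_{[0,b)})\approx\inf_v\big\{v^2+b\min\{c,c^sv^{1-s}\}\big\}\approx\min\big\{bc,(bc^s)^{2/(1+s)}\big\}.
\]
For $f$ as in the statement this gives $\Gamma(|f|^r)\approx\min\{ab,\,a^{(1+s)/(2s)}b^{1/s}\}$, which is the second formula in (\ref{eq:block}).
\endpf

The obstruction to embeddability comes from averaging over the following random sets. For integers $1\le a,b\le n$, choose uniformly $a$ distinct rows of an $n\times n$ matrix. In each of these rows choose, uniformly and independently, $b$ distinct entries. Call the resulting set of $ab$ entries $S(a,b)$.

\begin{lm}\label{lm:sample}
For an $n\times n$ matrix $G$ with nonnegative entries put
\[
Q_G(a,b)=\min\Big\{1,\;a\Ave_i\min\big\{1,\;b\Ave_j\min\{1,G_{ij}\}\big\}\Big\}.
\]
Then, for $\alpha=1/r$ and for $\alpha=r/2$,
\[
\E\Big(\sum_{(i,j)\in S(a,b)}G_{ij}\Big)^\alpha\approx\int_0^\infty Q_{tG}(a,b)\frac{dt}{t^{1+\alpha}}.
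\]
\end{lm}

\pf
Let $y_1,\dots,y_n\in[0,1]$ have average $\bar y$, and let $I$ be a uniformly chosen set of $b$ indices. Maclaurin's inequality gives $\E\prod_{j\in I}(1-y_j)\le(1-\bar y)^b\le e^{-b\bar y}$. Together with the union bound, this yields
\[
\tfrac12\min\{1,b\bar y\}\le1-\E\prod_{j\in I}(1-y_j)\le\min\{1,b\bar y\}.
\]
Apply this in the $i$-th row with $y_j=1-e^{-G_{ij}}$. Then apply it, with $a$ in place of $b$, to the $n$ middle terms so obtained. The result is
\[
\tfrac18Q_G(a,b)\le\E\Big(1-\exp\Big(-\sum_{S(a,b)}G_{ij}\Big)\Big)\le Q_G(a,b).
\]
Now replace $G$ by $tG$ and use (\ref{eq:lap}).
\endpf

Given an integer $T\ge2$, let $\lambda$ be the least power of 2 with $\lambda^\delta\ge T$, and let $n=\lambda^{2T}$. Note that
\begin{equation}\label{eq:size}
\log n\lesssim T\log T.
\end{equation}
Put $\eta=\lambda^{-2T}$ in the case of $Z_-$ and $\eta=\lambda^{-T}$ in the case of $Z_+$. For $i,j\le n$, let $z_{ij}$ have $i$-th row $\eta^{-1/r}1_{[(j-1)\eta,j\eta)}$ and all other rows zero. Denote this disjoint family by $E_T$ when it lies in $Z_-$, and by $F_T$ when it lies in $Z_+$.

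\begin{pr}\label{pr:lower}
$d_r(E_T)\gtrsim T^{1/r}$ and $c_r({\rm span}\,F_T)\gtrsim T^{1/r}$.
\end{pr}

\pf
Both estimates are telescoping arguments, based on the fact that
\begin{equation}\label{eq:super}
\min\{u,x\}-\min\{u',x\}\ \mbox{ is nondecreasing in $x$ when }u\ge u'.
\end{equation}
The number $\nu(a,b)=(ab)^{-1/r}\|\sum_{S(a,b)}z_{ij}\|$ does not depend on the realization of $S(a,b)$. It is evaluated by (\ref{eq:block}), with $b\eta$ in place of $b$.

\medskip\noindent{\em The sequence $E_T$.} Here $\nu(a,b)\approx\min\{1,a^2b/n\}^\delta$. Put $a_k=\lambda^k$ and $v_k=\lambda^{2T-k}$. For $1\le k\le T$,
\begin{equation}\label{eq:nuE}
\nu(a_k,v_k/a_k)\approx1,\qquad\nu(a_{k-1},v_k/a_{k-1})\approx\lambda^{-\delta},\qquad\nu(n,n)\approx1.
\end{equation}
For a nonnegative matrix $G$ with average entry $\bar G$, let
\[
H_G(u,v)=\Ave_i\min\big\{u,\Ave_j\min\{v,G_{ij}\}\big\}.
\]
By (\ref{eq:super}),
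\[
H_G(a_k,v_k)-H_G(a_{k-1},v_k)\le H_G(a_k,\infty)-H_G(a_{k-1},\infty).
\]
The right hand sides are nonnegative, and their sum over $k$ is at most $\bar G$. Since $\min\{1,\cdot\}$ is nondecreasing, subadditive and concave,
\begin{multline}\label{eq:H}
\frac1T\sum_{k=1}^T\min\{1,H_G(a_k,v_k)\}\\
\le\frac1T\sum_{k=1}^T\min\{1,H_G(a_{k-1},v_k)\}+\min\{1,\bar G/T\}.
\end{multline}
Now $\min\{1,H_G(a,ab)\}=Q_{G/(ab)}(a,b)$. Replace $G$ by $tG$ in (\ref{eq:H}) and integrate against $t^{-1-1/r}dt$. Writing $A_G(a,b)=\E(\frac1{ab}\sum_{S(a,b)}G_{ij})^{1/r}$, we get from Lemma \ref{lm:sample}
\begin{equation}\label{eq:A}
\frac1T\sum_{k=1}^TA_G\Big(a_k,\frac{v_k}{a_k}\Big)\lesssim\frac1T\sum_{k=1}^TA_G\Big(a_{k-1},\frac{v_k}{a_{k-1}}\Big)+T^{-1/r}A_G(n,n).
\end{equation}
Suppose that $g_{ij}$ satisfy (\ref{eq:d}) for $E_T$, and let $G(\omega)=(|g_{ij}(\omega)|^r)$. Then
\[
\nu(a,b)\le\int A_{G(\omega)}(a,b)\,d\omega\le D\,\nu(a,b).
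\]
Integrating (\ref{eq:A}) and using (\ref{eq:nuE}) gives $1\lesssim D(\lambda^{-\delta}+T^{-1/r})\le2DT^{-1/r}$.

\medskip\noindent{\em The sequence $F_T$.} Here $\nu(a,b)\approx\min\{1,n/(ab^2)\}^\delta$. This time put $a_k=\lambda^{2k}$ and $b_k=\lambda^{T-k}$. For $0\le k<T$,
\begin{equation}\label{eq:nuF}
\nu(a_k,b_k)\approx1,\qquad\nu(\lambda a_k,b_k)\approx\lambda^{-\delta},\qquad\nu(1,1)\approx1.
\end{equation}
We have $Q_G(a,b)/(ab)=\min\{1/(ab),P_G(b)\}$, where
\[
P_G(b)=\Ave_i\min\big\{1/b,\Ave_j\min\{1,G_{ij}\}\big\}\le P_G(1)=Q_G(1,1).
\]
Since $a_kb_k=\lambda^{T+k}$, it follows from (\ref{eq:super}) that
\begin{multline*}
\frac{Q_G(a_k,b_k)}{a_kb_k}-\frac{Q_G(\lambda a_k,b_k)}{\lambda a_kb_k}\\
\le\min\{\lambda^{-T-k},P_G(1)\}-\min\{\lambda^{-T-k-1},P_G(1)\}.
\end{multline*}
The right hand sides add up to at most $Q_G(1,1)$. Write $B_G(a,b)=\frac1{ab}\E(\sum_{S(a,b)}G_{ij})^{r/2}$. Replacing $G$ by $tG$ and applying Lemma \ref{lm:sample} with $\alpha=r/2$ gives
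\begin{equation}\label{eq:B}
\sum_{k=0}^{T-1}B_G(a_k,b_k)\lesssim\sum_{k=0}^{T-1}B_G(\lambda a_k,b_k)+B_G(1,1).
\end{equation}
Suppose that $U:{\rm span}\,F_T\to L_r$ satisfies $\|z\|\le\|Uz\|\le D\|z\|$, and let $G(\omega)=(|Uz_{ij}(\omega)|^2)$. By unconditionality and Khintchine's inequality,
\[
\nu(a,b)^r\lesssim\int B_{G(\omega)}(a,b)\,d\omega\lesssim D^r\nu(a,b)^r.
\]
Integrating (\ref{eq:B}) and using (\ref{eq:nuF}) gives $T\lesssim D^r(T\lambda^{-r\delta}+1)\le2D^r$.
\endpf

To obtain symmetric sequences we use a diagonal construction of the kind introduced by Davis \cite{da}; see \cite{ms} for symmetrization inside $L_1$.

\medskip
\pfof{Theorem \ref{thm:ex}}
Let $Z$ be either of the two lattices. By (\ref{eq:block}) with $a=1$, there are $\alpha,\e>0$ such that the indicator of a set of measure $b$ in a single row has norm $\approx\min\{b^{\alpha-\e},b^{\alpha+\e}\}$. Put $l_i=2^{-i^2}$. Let $y_{ij}\in Z$ have $i$-th row $l_i^{-\alpha}1_{[(j-1)l_i,jl_i)}$ and all other rows zero. Since $\|y_{ij}\|\lesssim l_i^\e$, the series
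\[
u_j=\sum_{i=1}^\infty y_{ij}
\]
converges in the completion of $Z$, and $\|u_j\|\ge\|y_{1j}\|>0$.

For each $m$ the sequence $(\sum_{i\le m}y_{ij})_j$ is disjoint and 1-symmetric. By Lemma \ref{lm:Z} it is $r$-concave (for $Z_-$) or $r$-convex (for $Z_+$), with a constant independent of $m$. Symmetry, concavity and convexity pass to the limit sequence $\{u_j\}$. Its closed span is isometric to a separable subspace of an $L_1$ space, hence to a subspace of $L_1$. We call this sequence $E$ if $Z=Z_-$ and $F$ if $Z=Z_+$.

We claim that for every $T$ there are disjoint blocks of $\{u_j\}$ which are 2-equivalent to $\{z_{ij}\}_{i,j\le n}$. For large $m$ the numbers $\eta/l_{m+i}$ are integers. Choose disjoint sets $I_{ij}\subset\N$, $i,j\le n$, with $|I_{ij}|=\eta/l_{m+i}$, and put
\[
z'_{ij}=\eta^{-1/r}l_{m+i}^\alpha\sum_{h\in I_{ij}}u_h.
\]
Row $m+i$ of $z'_{ij}$ is $\eta^{-1/r}$ times the indicator of a set of measure $\eta$, and these sets are disjoint for different $j$. So, keeping only this row of each $z'_{ij}$, we get a family isometrically equivalent to $\{z_{ij}\}$. For $k\ne m+i$ and $\rho=l_k/l_{m+i}$, row $k$ of $z'_{ij}$ is $\eta^{-1/r}\rho^{-\alpha}$ times the indicator of a set of measure $\eta\rho\le\rho$. The norms of these rows therefore add up to
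\[
\lesssim\eta^{-1/r}\sum_{k\ne m+i}2^{-\e|k^2-(m+i)^2|},
\]
which tends to 0 as $m\to\infty$. Since $n$ and $\eta$ are fixed, the claim follows.

By Propositions \ref{pr:exact} and \ref{pr:lower}, both $c_1(E(\ell_r))$ and $c_r(\overline{\rm span}\,F)$ are $\gtrsim T^{1/r}$ for every $T$, and so are infinite. By (D), $\ell_r(F)$ does not embed into $L_1$.
\endpf

Together, the two theorems identify the spaces $X$ for which the conclusion of Schechtman's theorem holds.

\begin{co}
Let $1<r<2$ and let $X$ be infinite dimensional. Then $E(X)$ embeds into $L_1$ for every $r$-concave 1-unconditional basic sequence $E$ in $L_1$ if and only if $X$ embeds into $L_p$ for some $p\in(r,2]$.
\end{co}

\pf
Sufficiency follows from (\ref{eq:gap}) and Proposition \ref{pr:exact}. For necessity take $E$ from Theorem \ref{thm:ex}. Theorem \ref{thm:main} gives $p\in[1,2]$ with $d_p(E)<\infty$ and $c_p(X)<\infty$. If $p\le r$, then $\ell_r$ embeds into $L_p$. By Proposition \ref{pr:exact}, $E(\ell_r)$ would then embed into $L_1$, which it does not.
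\endpf

\begin{re}
{\rm The span of $F$ has type $r$, so (B) fails at the endpoint. This requires a correction to \cite{sc}. There, Maurey's theorem is quoted as giving an embedding into $L_p$ itself for $p$-convex 1-unconditional sequences in $L_1$. On this basis a positive answer to the question is sketched when $E$ is an Orlicz space. By Theorem \ref{thm:ex}(b) both assertions fail, the second already for $E=\ell_r$. The main theorem of \cite{sc} uses only exponents below $p$ and is not affected. Neither is the part of the sketch that deals with $\ell_M(\ell_r)$.}
\end{re}

\section{The constant of embedding}

By Theorem \ref{thm:ex}, the constant in Schechtman's theorem cannot be expected to stay bounded as $p\downarrow r$. The next result gives its rate of growth. The upper bound uses the tensor product embedding of \cite{sc}, with a density chosen by an extremal argument as in Pisier's work on factorization through weak $L_p$ \cite{pi}.

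\begin{thm}\label{thm:const}
Let $1<r<2$, $r\le p\le2$ and $N\in\N\cup\{\infty\}$. Assume that
\[
L=\min\Big\{\frac1{p-r},\,1+\log N\Big\}
\]
is finite.
\begin{itemize}
\item[(a)] Let $E$ be a 1-unconditional basic sequence in $L_1$ of length at most $N$ which is $r$-concave with constant $K_1$. Let $X\subset L_1$ have type $p$ with constant $K_2$. Then
\[
c_1(E(X))\le8K_1K_2L^{1/r}.
\]
\item[(b)] There is such an $E$, with $K_1\lesssim1$, for which
\[
c_1(E(\ell_p))\gtrsim\Big(\frac L{\log(2L)}\Big)^{1/r}.
\]
\end{itemize}
\end{thm}

\pf
(a) By locality we may assume that $E$ has finite length $n\le N$. Note that $L\ge1$, and put $\tau=n^{1/(r-1)}$. Let $K$ be the best constant in the inequality
\[
\big\|\max_k|x_k|\big\|_1\le K\Big(\sum_k\|x_k\|^p\Big)^{1/p}
\]
for finite families in $X$. Since $\max_k|x_k|\le\E|\sum\e_kx_k|$ pointwise, $1\le K\le K_2$. Choose $f=\max_k|x_k|$ with $\sum\|x_k\|^p=1$ and $\int f\ge K(1-\tau^{-p})$.

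Let $x\in X$ have norm one and let $1\le t\le\tau$. Adding $x/t$ to the family gives $\int\max\{f,|x|/t\}\le K(1+t^{-p})$. Therefore
\begin{equation}\label{eq:tail}
\int(|x|-tf)_+\le2Kt^{1-p}.
\end{equation}
Let $\mu$ be the measure with density $f/K$; its mass is at most 1. Put $y=\min\{|x|/f,\tau\}$ on $\{f>0\}$ and $y=0$ elsewhere. Then $|x|=fy+(|x|-\tau f)_+$ and $\int y\,d\mu\le1$. By (\ref{eq:tail}),
\begin{eqnarray*}
\int y^rd\mu&=&r(r-1)\int_0^\tau t^{r-2}\int(y-t)_+\,d\mu\,dt\\
&\le&r+2r(r-1)\int_1^\tau t^{r-p-1}dt\ \le\ 6L.
\end{eqnarray*}

Now take any norm one vectors $x_1,\dots,x_n\in X$, with corresponding functions $y_i$, and any scalars $a_i$. By unconditionality,
\[
\Big\|\sum a_ie_i\otimes x_i\Big\|_1=\int\Big\|\sum a_i|x_i(\omega)|e_i\Big\|\,d\omega.
\]
This is at least $\|\sum a_ie_i\|$, by convexity. By (\ref{eq:tail}), $r$-concavity and $n\tau^{1-p}\le1$, it is at most
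\[
K\int\Big\|\sum a_iy_ie_i\Big\|\,d\mu+2K\tau^{1-p}\sum\|a_ie_i\|
\le K\big(K_1(6L)^{1/r}+2\big)\Big\|\sum a_ie_i\Big\|.
\]

(b) We may assume that $L$ exceeds any given constant depending on $r$. By (\ref{eq:size}) there is then an integer $T\gtrsim L/\log(2L)$, $T\ge2$, for which the length $n^2$ of $E_T$ is at most $e^{L-1}\le N$. By Lemma \ref{lm:Z}, $E_T$ is isometrically equivalent to a sequence in $L_1$ and has $K_1\lesssim1$. Moreover $(n^2)^{1/r-1/p}\le e^{L(p-r)}\le e$. So (\ref{eq:holder}) and Propositions \ref{pr:exact} and \ref{pr:lower} give
\[
c_1(E_T(\ell_p))=d_p(E_T)\ge e^{-1}d_r(E_T)\gtrsim T^{1/r}.
\]
\endpf

Thus the exponent $1/r$ in (a) is best possible. The two bounds still differ by the factor $(\log 2L)^{1/r}$, which we have not been able to remove.

\medskip\noindent
$\bullet$ {\em What is the exact order, between $(L/\log 2L)^{1/r}$ and $L^{1/r}$, of the best bound in Theorem \ref{thm:const}(a)?}

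\end{document}
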